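# An elementary proof of the Dal Maso–Frankowska uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Maso and Frankowska proved that a nonnegative continuous viscosity solution of the Hamilton–Jacobi equation of an autonomous Bolza problem is the value function. They assumed that the Lagrangian is continuous, superlinear and convex in the velocity, and that the solution satisfies two conditions on its contingent derivatives. We give a short, self-contained proof based on a quadratic envelope and an explicit change of time. It needs neither the two conditions nor convexity.

## 1. The result

Let $Q=(0,\infty)\times\mathbb R^n$. Throughout, $L:\mathbb R^n\times\mathbb R^n\to[0,\infty)$ and $\varphi:\mathbb R^n\to[0,\infty]$ are lower semicontinuous (lsc), and

$$
\inf_{x}\frac{L(x,u)}{|u|}\to\infty\qquad\text{as }|u|\to\infty. \tag{S}
$$

For an absolutely continuous curve $y:[0,\tau]\to\mathbb R^n$, write $A(y)=\int_0^\tau L(y,y')\,ds$. The value function and the Hamiltonian are

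$$
V(t,x)=\inf\{A(y)+\varphi(y(t)):\ y\in W^{1,1}(0,t;\mathbb R^n),\ y(0)=x\},
$$

$$
H(x,q)=\sup_u\,\big(q\cdot u-L(x,u)\big).
$$

We consider the equation $W_t+H(x,-W_x)=0$ in $Q$, with the initial condition

$$
\liminf_{a\to0+,\ \xi\to x}W(a,\xi)=\varphi(x)\qquad\text{for all }x\in\mathbb R^n. \tag{I}
$$

As usual, $p\in\partial_-W(z)$ means that $W(z)$ is finite and $W(z+v)\ge W(z)+p\cdot v+o(|v|)$. We set $\partial_+W=-\partial_-(-W)$. By (S), the supremum defining $H$ is attained, so for $p=(p_t,p_x)$,

$$
p_t+H(x,-p_x)=-\min_u\big(p\cdot(-1,u)+L(x,u)\big).
$$

Thus $W$ is a *viscosity solution* exactly when the following hold at each $(t,x)\in Q$:

- **(Super)** If $p\in\partial_-W(t,x)$, then $p\cdot(-1,u)+L(x,u)\le0$ for some $u$.
- **(Sub)** If $p\in\partial_+W(t,x)$, then $p\cdot(-1,u)+L(x,u)\ge0$ for all $u$.

**Theorem 1.** *Let $L$ be continuous. If $W:Q\to[0,\infty)$ is a continuous viscosity solution satisfying* (I), *then $W=V$ on $Q$.*

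### Previous results

For $L$ convex in $u$, Dal Maso and Frankowska first proved this for locally Lipschitz $W$ [7, Theorem 4.5]. The main theorem of their next paper [8, Theorem 1.2] keeps convexity and allows continuous $W$, provided that at every $(t,x)\in Q$

$$
D_\uparrow W(t,x)(0,0)=0,\qquad D_\uparrow W(t,x)(-1,u)<\infty\ \text{ for some }u. \tag{C}
$$

Here $D_\uparrow$ is the lower contingent derivative.

Later work treats related settings.

- For nonconvex $L$, Dal Maso and Frankowska [9] characterize $V$ as the maximal lsc subsolution, assuming that minimizers exist.
- Galbraith [12] proves uniqueness under hypotheses that make $H$ locally Lipschitz.
- Plaskacz and Quincampoix [15] and Bernis and Bettiol [4] characterize the value functions of other classes of problems, with time-dependent data.
- Ishii [14] studies continuous convex Hamiltonians on $\mathbb R^n$ with continuous initial data.
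- Fathi [11] proves the representation formula for Tonelli Hamiltonians on noncompact manifolds, for solutions continuous up to $t=0$.

For the full statement of [8, Theorem 1.2], with merely continuous $L$ and extended-valued lsc $\varphi$, I know of no earlier proof simpler than the original.

### What is new

Theorem 1 contains [8, Theorem 1.2] and removes both (C) and convexity. The main contribution is the simpler proof.

| Inequality | Ingredients in [8] | Argument here |
|---|---|---|
| $W\le V$ | Rockafellar's lemma on horizontal normals; two theorems on Clarke tangent cones; the viability theorem; existence of minimizers and their Lipschitz regularity [2] | Differentiate an envelope of $-W$ along a slowed-down curve |
| $W\ge V$ | A new viability criterion for unbounded set-valued maps; a case analysis of normals to the epigraph; the comparison theorem [7, Theorem 5.1] | Descend an envelope of $W$ in finitely many steps, then slow the polygon down |

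The proof of Theorem 1 occupies Sections 2–4. It uses only elementary finite-dimensional analysis and the calculus of absolutely continuous functions of one variable. In particular, it uses no weak compactness and no lower semicontinuity theorem for integrals.

Both tools are classical. Steering by the Moreau envelope is a form of Krasovskii–Subbotin extremal aiming, used by Clarke, Ledyaev, Sontag and Subbotin [6]. Świȩch [16] derives optimality principles from such envelopes; see also [10]. Slowing a curve down where it is fast is the first step in the proof by Alberti and Serra Cassano [1] that autonomous problems have no Lavrentiev gap; see also [5].

The observation here is that this one step handles the unbounded velocities in both inequalities. The lost time never has to be made up, because continuity of $W$ absorbs it.

Section 5 shows that the same tools give the other two theorems of [8], again without (C).

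## 2. Two tools

### The Moreau envelope

Let $D\subset\mathbb R^{1+n}$ be closed. Let $f:D\to\mathbb R\cup\{\infty\}$ be lsc, bounded below and not identically $\infty$. For $\lambda>0$ and $z\in\mathbb R^{1+n}$, put

$$
f_\lambda(z)=\min_{\zeta\in D}\big(f(\zeta)+\lambda|z-\zeta|^2\big).
$$

Call any minimizer $\zeta$ a *foot* of $z$, and call $p=2\lambda(z-\zeta)$ its *slope*. Then

$$
\lambda|z-\zeta|^2\le f_\lambda(z)-\inf f, \tag{1}
$$

$$
f_\lambda(z+v)\le f_\lambda(z)+p\cdot v+\lambda|v|^2\quad\text{for all }v, \tag{2}
$$

$$
p\in\partial_-f(\zeta)\quad\text{if }\zeta\text{ is interior to }D. \tag{3}
$$

Inequality (1) is immediate. For (2), use $\zeta$ as a competitor at $z+v$. For (3), use $\zeta+v$ as a competitor at $z$, which gives $f(\zeta+v)\ge f(\zeta)+p\cdot v-\lambda|v|^2$.

On $D$ we have $f_\lambda\le f$. By (1) and lower semicontinuity, $f_\lambda\uparrow f$ on $D$ as $\lambda\to\infty$.

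The function $f_\lambda$ is locally Lipschitz, since $f_\lambda-\lambda|\cdot|^2$ is finite and concave. So if $z(\cdot)$ is a Lipschitz curve, both $z$ and $f_\lambda\circ z$ are differentiable at almost every $s$. At such an $s$, apply (2) with $v=z(s\pm h)-z(s)$ and let $h\downarrow0$. This gives

$$
(f_\lambda\circ z)'(s)=p\cdot z'(s), \tag{4}
$$

where $p$ is the slope of any foot of $z(s)$.

### Slowing down

**Lemma 2.** *Let $B$ be a closed ball and suppose $L\le K$ on $B\times\{|u|\le1\}$. Let $y:[0,\tau]\to B$ be absolutely continuous. For $M\ge1$, put*

$$
E=\{s:|y'(s)|>M\},\qquad \ell=\int_E|y'|\,ds.
$$

*Then there is a Lipschitz curve $\tilde y:[0,\tilde\tau]\to B$, with the same endpoints as $y$, such that*

$$
\tau\le\tilde\tau\le\tau+\ell,\qquad A(\tilde y)\le\int_{[0,\tau]\setminus E}L(y,y')\,ds+K\ell .
$$

*Proof.* We traverse the fast part at unit speed. Let $\rho=|y'|$ on $E$ and $\rho=1$ elsewhere. Set

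$$
\sigma(s)=\int_0^s\rho,\qquad \tilde\tau=\sigma(\tau),\qquad \tilde y=y\circ\sigma^{-1}.
$$

Then $\tau\le\tilde\tau\le\tau+\ell$, and $\tilde y$ is $M$-Lipschitz because $|y'|\le M\rho$. Since $\sigma$ is absolutely continuous with Lipschitz inverse, a change of variables gives

$$
A(\tilde y)=\int_0^\tau L(y,y'/\rho)\,\rho\,ds.
$$

The integrand equals $L(y,y')$ off $E$ and is at most $K|y'|$ on $E$. ∎

## 3. Proof of Theorem 1: $W\le V$

**Step 1: Lipschitz curves.** Let $y:[0,\tau]\to\mathbb R^n$ be Lipschitz, with $\tau>0$, and let $a>0$. We claim that

$$
W(a+\tau,y(0))\le A(y)+W(a,y(\tau)). \tag{5}
$$

Put $z(s)=(a+\tau-s,\,y(s))$. Let $D\subset Q$ be a compact neighbourhood of this curve, and let $f=-W|_D$.

By (1), every foot $\zeta=(\theta,\eta)$ of $z(s)$ satisfies

$$
\lambda|z(s)-\zeta|^2\le\max_DW-\min_DW.
$$

So for large $\lambda$ all these feet are interior to $D$, and by (3) their slopes satisfy $-p\in\partial_+W(\zeta)$. By (4) and (Sub), for almost every $s$,

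$$
(f_\lambda\circ z)'(s)=p\cdot(-1,y'(s))\le L(\eta,y'(s))\le L(y(s),y'(s))+o(1).
$$

The error tends to $0$ uniformly in $s$ as $\lambda\to\infty$, because $y'$ is bounded and $L$ is uniformly continuous on compact sets. Integrating and letting $\lambda\to\infty$ gives (5).

**Step 2: the initial condition.** By (I), there are $a_i\to0+$ and $b_i\to0$ in $\mathbb R^n$ such that $W(a_i,y(\tau)+b_i)\to\varphi(y(\tau))$. Apply (5) to $a_i$ and the translated curve $y+b_i$. Since $A(y+b_i)\to A(y)$, we obtain

$$
W(\tau,y(0))\le A(y)+\varphi(y(\tau)). \tag{6}
$$

**Step 3: arbitrary curves.** Let $y:[0,t]\to\mathbb R^n$ be absolutely continuous, with $y(0)=x$. Choose a closed ball containing the curve, and apply (6) to the curve $\tilde y$ of Lemma 2. This gives

$$
W(\tilde t,x)\le A(y)+K\ell+\varphi(y(t)),\qquad t\le\tilde t\le t+\ell.
$$

As $M\to\infty$ we have $\ell\to0$, since $y'\in L^1$. Hence $W(t,x)\le A(y)+\varphi(y(t))$. Taking the infimum over $y$ gives $W(t,x)\le V(t,x)$. ∎

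## 4. Proof of Theorem 1: $W\ge V$

Extend $W$ to $\overline Q=[0,\infty)\times\mathbb R^n$ by $W(0,\cdot)=\varphi$. The extension is lsc, by (I) and lower semicontinuity of $\varphi$.

We first construct a polygon whose cost is almost at most $W$, provided that $L$ and $\varphi$ are evaluated at slightly displaced points. This step does not use continuity of $L$ or $W$.

**Lemma 3.** *Let $W:\overline Q\to[0,\infty]$ be lsc and satisfy* (Super), *with $W(0,\cdot)=\varphi$. Suppose $W(T,x)<\infty$ and $0<r<\min(1,T)$. Then there are a time $\tau$ with $|\tau-T|\le r$, a polygonal curve $y:[0,\tau]\to\mathbb R^n$ with $y(0)=x$, and a step function $\eta$ with $|\eta-y|\le r$ everywhere on $[0,\tau]$, such that*

$$
\int_0^\tau L(\eta,y')\,ds+\varphi(\eta(\tau))\le W(T,x)+r\tau. \tag{7}
$$

*Proof.* Put $m=W(T,x)+T+2$ and $\lambda=4m/r^2$. Let $W_\lambda$ be the envelope of $W$ with $D=\overline Q$.

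*One step.* Suppose $W_\lambda(z)\le m$, and let $\zeta=(\theta,\eta)$ be a foot of $z$, with slope $p$. By (1),

$$
|z-\zeta|\le r/2,\qquad |p|\le\lambda r.
$$

If $\theta>0$, then (3) and (Super) give a velocity $u$ with $p\cdot(-1,u)\le-L(\eta,u)$. In particular, $L(\eta,u)\le\lambda r(1+|u|)$. By (S), it follows that $|u|\le R$ for a constant $R$ independent of $z$ and $\zeta$.

Fix $h\in(0,1]$ so small that $hR\le r/2$ and $\lambda h(1+R^2)\le r$. Then (2) gives

$$
W_\lambda\big(z+h(-1,u)\big)+hL(\eta,u)\le W_\lambda(z)+rh. \tag{8}
$$

*Iteration.* Start at $z_0=(T,x)$. Given $z_k=(T-kh,x_k)$, choose a foot $(\theta_k,\eta_k)$. If $\theta_k=0$, stop. Otherwise choose $u_k$ as above and put $z_{k+1}=z_k+h(-1,u_k)$.

We check by induction that these steps are allowed and that

$$
kh\le T+2,\qquad W_\lambda(z_k)+h\sum_{j<k}L(\eta_j,u_j)\le W(T,x)+rkh. \tag{9}
$$

This holds for $k=0$. If it holds for $k$, then $W_\lambda(z_k)\le m$, so the one-step argument applies and

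$$
|T-kh-\theta_k|\le r/2.
$$

Since $\theta_k\ge0$, this forces $kh\le T+1$. If $\theta_k>0$, then (8) gives (9) for $k+1$.

Because $kh$ stays bounded, the process stops at some index $N$. There $\theta_N=0$. Hence $\tau=Nh$ satisfies $|\tau-T|\le r/2$, and

$$
W_\lambda(z_N)\ge W(0,\eta_N)=\varphi(\eta_N).
$$

Let $y$ be the polygon with $y(kh)=x_k$. Put $\eta=\eta_k$ on $[kh,(k+1)h)$ for $k<N$, and $\eta(\tau)=\eta_N$. Then $|\eta-y|\le r/2+hR\le r$, and (9) for $k=N$ gives (7). ∎

**End of the proof of Theorem 1.** Fix $(t,x)\in Q$. Consider the curves of Lemma 3 for all $T\in[t/2,t]$ and $0<r<\min(1,t/2)$. By (7), they satisfy

$$
\int_0^\tau L(\eta,y')\,ds\le C:=\max_{[t/2,t]}W(\cdot,x)+t+1.
$$

By (S), there is a constant $c$ with $|u|\le L(\xi,u)+c$ for all $\xi,u$. So every such $y$ has length at most $C+c(t+1)$. Consequently all the $y$ and $\eta$ take values in one closed ball $B$. Let $K$ be the maximum of $L$ on $B\times\{|u|\le1\}$.

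Now fix $\delta\in(0,t/6)$ and take $T=t-3\delta$. By (S), choose $M\ge1$ such that

$$
|u|\le\frac{\delta}{C}\,L(\xi,u)\qquad\text{for all }\xi\text{ and all }|u|>M.
$$

Note that $M$ does not depend on $r$.

For $r\le\delta$, apply Lemma 2 to $y$ with this $M$. We have $\ell\le\delta$, so

$$
t-4\delta\le\tilde\tau\le t-\delta.
$$

Continue $\tilde y$ at constant velocity from $y(\tau)$ to $\eta(\tau)$, arriving at time $t$. This segment lies in $B$, has length at most $\delta$, and lasts between $\delta$ and $4\delta$. Its speed is therefore at most $1$, and its action is at most $4K\delta$.

The resulting curve is admissible for $V(t,x)$. Let $\omega$ be a modulus of continuity of $L$ on $B\times\{|u|\le M\}$. Lemma 2 and (7) give

$$
\begin{aligned}
V(t,x)&\le\int_{[0,\tau]\setminus E}L(y,y')\,ds+\varphi(\eta(\tau))+5K\delta\\
&\le\int_0^\tau L(\eta,y')\,ds+\varphi(\eta(\tau))+t\,\omega(r)+5K\delta\\
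&\le W(t-3\delta,x)+t\,\big(r+\omega(r)\big)+5K\delta .
\end{aligned}
$$

Let $r\to0$, and then $\delta\to0$. Since $K$ is independent of both and $W$ is continuous, $V(t,x)\le W(t,x)$. Together with Section 3, this proves Theorem 1. ∎

## 5. The two companion theorems

This section is not needed for Theorem 1. It proves Theorems 1.7 and 1.4 of [8] without (C). Part (a) also drops their assumption that $L$ is locally bounded. Part (b) concerns lsc solutions in the sense of Barron–Jensen [3] and Frankowska.

**Theorem 4.** *Suppose that $L(x,\cdot)$ is convex for every $x$.*

*(a) If $W:\overline Q\to[0,\infty]$ is lsc and satisfies* (Super), *with $W(0,\cdot)=\varphi$, then $W\ge V$.*

*(b) Suppose also that $L$ is continuous. Let $W:Q\to[0,\infty]$ be lsc and satisfy* (I). *If $p_t+H(x,-p_x)=0$ for all $(t,x)\in Q$ and $p\in\partial_-W(t,x)$, then $W=V$ on $Q$.*

Here we use the classical lower semicontinuity theorem [13]. It states that if $L\ge0$ is lsc and convex in $u$, if $\eta_i\to y$ strongly in $L^1(0,b)$, and if $v_i\rightharpoonup v$ weakly in $L^1(0,b)$, then

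$$
\int_0^bL(y,v)\,ds\le\liminf_i\int_0^bL(\eta_i,v_i)\,ds.
$$

*Proof of (a).* At time $0$ both functions equal $\varphi$. Let $T>0$ and $W(T,x)<\infty$. Apply Lemma 3 with $r_i\to0$ to get $\tau_i,y_i,\eta_i$. Extend $y_i$ and $\eta_i$ to $[0,T+1]$ by their values at $\tau_i$.

By (7) and (S), the $y_i'$ are uniformly integrable. By the Dunford–Pettis and Arzelà–Ascoli theorems, along a subsequence $y_i\to y$ uniformly and $y_i'\rightharpoonup y'$ in $L^1$. Then $y(0)=x$, $\eta_i\to y$ uniformly, and $\eta_i(\tau_i)\to y(T)$.

For each $b<T$, inequality (7) and lower semicontinuity give

$$
\int_0^bL(y,y')\,ds+\varphi(y(T))\le W(T,x).
$$

Letting $b\uparrow T$ gives $V(T,x)\le W(T,x)$. ∎

*Proof of (b).* Extend $W$ by $W(0,\cdot)=\varphi$. Part (a) gives $W\ge V$.

Steps 2 and 3 of Section 3 use only (5), (I), continuity of $L$ and lower semicontinuity of $W$. It therefore suffices to prove (5), and we may assume $W(a,y(\tau))<\infty$.

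Take $z$ and $D$ as in Step 1, but now let $f=W|_D$. Fix $m>0$ and consider the Lipschitz function $g=\min(f_\lambda\circ z,m)$.

Where $g(s)<m$, inequality (1) places every foot $(\theta,\eta)$ of $z(s)$ within $\sqrt{m/\lambda}$ of $z(s)$. For large $\lambda$, (3), (4) and the equation give, at almost every such $s$,

$$
-g'(s)=-p\cdot(-1,y'(s))\le L(\eta,y'(s))\le L(y(s),y'(s))+o(1),
$$

with a nonnegative error that tends to $0$ uniformly in $s$. On the set $\{g=m\}$ we have $g'=0$ almost everywhere, so the same final bound holds because $L\ge0$.

Integrating and letting $\lambda\to\infty$ yields

$$
\min\big(W(a+\tau,y(0)),\,m\big)\le A(y)+W(a,y(\tau)).
$$

Letting $m\to\infty$ proves (5). ∎
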